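# The Lyndon–Hochschild–Serre spectral sequence for pro-discrete modules, one level at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boggi and Corob Cook constructed Lyndon–Hochschild–Serre spectral sequences for arbitrary profinite groups, with coefficients in the hearts of the categories of pro-discrete and ind-profinite modules. We give a short proof of their theorem. Up to reversing arrows, both hearts are the category of towers of discrete modules, and their (co)homology is classical cohomology taken at each level. Both spectral sequences then come from one double complex of locally constant functions.

## 1. Introduction

Throughout, $R$ is a commutative profinite ring, $G$ is a profinite group, $K$ is a closed normal subgroup, and $Q=G/K$. We write $PD$ and $IP$ for pro-discrete and ind-profinite modules, and $\mathcal{RH}$ and $\mathcal{LH}$ for right and left hearts. The definitions are recalled in §2. The main theorem of [BC] is the following.

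**Theorem A** (Boggi–Corob Cook [BC, Theorem 7.13]). *For $M\in\mathcal{RH}(PD(R[[G]]))$ and $N\in\mathcal{LH}(IP(R[[G]]^{op}))$ there are first-quadrant spectral sequences*
$$E_2^{rs}=H_R^r(Q,H_R^s(K,M))\Rightarrow H_R^{r+s}(G,M),$$
$$E^2_{rs}=H^R_r(Q,H^R_s(K,N))\Rightarrow H^R_{r+s}(G,N)$$
*in $\mathcal{RH}(PD(R))$ and $\mathcal{LH}(IP(R))$ respectively, natural in $M$ and $N$. In particular, this holds for pro-discrete $M$ and ind-profinite $N$.*

### Previous work

The spectral sequence for discrete coefficients is classical [HS; NSW, §2.4]. There is also a version for solid modules [CGMW, Lemma 6.7], which rests on condensed mathematics and takes values in a different category. Under a finiteness hypothesis on the groups, it yields a version for profinite coefficients [CGMW, Corollary 6.8].

The only proof of Theorem A that I know is the original one. Its last step is a brief application of a Grothendieck spectral sequence for quasi-abelian categories. The work lies in the six sections that make this step possible.

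### What is new

Let $\mathcal T(\Lambda)$ be the category of towers $M_0\leftarrow M_1\leftarrow\cdots$ of discrete $\Lambda$-modules, with morphisms of pro-objects. Our proof rests on the following description, which to my knowledge is new.

**Theorem B.** *For every profinite ring $\Lambda$ there are equivalences*
$$\mathcal{RH}(PD(\Lambda))\simeq\mathcal T(\Lambda)\simeq\mathcal{LH}(IP(\Lambda^{op}))^{op}.$$
*Under them, both $H^n_R(K,-)$ and $H_n^R(K,-)$ become the functor*
$$(M_i)_i\longmapsto (H^n(K,M_i))_i,$$
*where $H^n$ is classical cohomology with discrete coefficients. The same holds with $G$ in place of $K$.*

Thus the two halves of Theorem A are one statement, and it can be proved one level at a time. The table shows what this saves. Numbers refer to the arXiv version of [BC].

| Ingredient in [BC] | Replacement here |
|---|---|
| The Evans–Hewitt section theorem [EH] and free ind-profinite modules (1.10, 1.16, 1.17) | The embedding $X_i\to I_0\times\dots\times I_i$ |
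| Topological quotients, duality between $IP$ and $PD$, the quasi-abelian axioms (1.6, 2.5, 3.3, 3.15) | One formula for Hom |
| The theory of t-structures, hearts and their injectives (5.1–5.8) | A quotient of a surjective tower is surjective |
| Cartan–Eilenberg resolutions and the Grothendieck spectral sequence (5.11, 5.12) | One double complex and a one-line homotopy |

We take only definitions from [BC] and from the theory of quasi-abelian categories. We do not assume the classical Lyndon–Hochschild–Serre spectral sequence.

Several ideas are borrowed. Level maps of pro-objects are treated in [AM, Appendix], and the injective towers are those of Jannsen [J, §1]. The Hom formulas reproved in Lemma 2 also occur in [BC, 1.15, 2.10]. Proposition 3 is a directly proved instance of Schneiders' criterion for recognising a heart [S, Proposition 1.2.36]; Prosmans [P] makes a related comparison with pro-Banach spaces. The double complex is the classical one [NSW, §2.4].

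## 2. Definitions and classical facts

### The definitions of [BC]

Let $\Lambda$ be a profinite ring. The objects of $PD(\Lambda)$ are the topological left modules that are inverse limits of sequences of discrete modules. The objects of $IP(\Lambda^{op})$ are the right modules that are unions of increasing sequences of profinite modules, with the colimit topology. Morphisms are continuous homomorphisms.

Let $\mathcal E$ be $PD(\Lambda)$ or $IP(\Lambda^{op})^{op}$. Put $\operatorname{im}f=\ker(\operatorname{coker}f)$. A morphism $f:X\to Y$ is a *strict monomorphism* if $X\to\operatorname{im}f$ is an isomorphism. An object is *injective* if maps into it extend along strict monomorphisms. A complex is *strictly exact* if it is spliced from kernel–cokernel pairs.

The derived category $\mathcal D^+(\mathcal E)$ is the homotopy category of bounded-below complexes, localised at the maps with strictly exact cone. For a complex $(B,d)$, put
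$$RH^n(B)=[\operatorname{coker}d^{n-1}\to\operatorname{im}d^n],\tag{1}$$
a complex in degrees $0$ and $1$. The *right heart* $\mathcal{RH}(\mathcal E)$ is the full subcategory of $\mathcal D^+(\mathcal E)$ on which the arrow in (1) is invertible for all $n\ne0$. The left heart, projectives and the functors $LH^{-n}$ are defined by reversing arrows. In particular,
$$\mathcal{LH}(IP(\Lambda^{op}))^{op}=\mathcal{RH}(IP(\Lambda^{op})^{op}).$$

Take an injective resolution $I^\bullet$ of $M$, a projective resolution $L_\bullet$ of $N$, and a projective resolution $P_\bullet$ of $R$ in $IP(R[[G]])$. The functors in Theorem A are
$$
\begin{aligned}
H^n_R(K,M)&=RH^n\big((I^\bullet)^K\big), & H^n_R(G,M)&=RH^n\operatorname{Tot}\operatorname{Hom}_{R[[G]]}(P_\bullet,I^\bullet),\\
H_n^R(K,N)&=LH^{-n}\big((L_\bullet)_K\big), & H_n^R(G,N)&=LH^{-n}\operatorname{Tot}(L_\bullet\hat\otimes_{R[[G]]}P_\bullet).
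\end{aligned}\tag{2}
$$
The left column is taken over $R[[Q]]$. The right column is taken over $R$, and also defines the (co)homology of $Q$. Hom carries the compact-open topology. The coinvariants $L_K$ are universal for morphisms from $L$ to ind-profinite $R[[Q]]$-modules. The product $\hat\otimes$ is universal for continuous balanced $R$-bilinear maps to ind-profinite $R$-modules.

The existence of the cokernels, images, resolutions and universal objects used here will come out of the proof.

### Facts we use

**(F1)** Discrete left $\Lambda$-modules form an abelian category with enough injectives. Pontryagin duality $A\mapsto A^*$ makes it anti-equivalent to the category of profinite right $\Lambda$-modules. If $A$ is injective, then $\operatorname{Hom}_\Lambda(-,A)$ is exact on profinite modules [RZ, Chapter 5].

**(F2)** A discrete $R[[G]]$-module $A$ is the same as a discrete $R$-module with a continuous $R$-linear $G$-action. For profinite $P$, there are natural isomorphisms $(A^*)_K\cong(A^K)^*$ and $A^*\hat\otimes_{R[[G]]}P\cong\operatorname{Hom}_{R[[G]]}(P,A)^*$ [RZ, Chapters 5–6].

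**(F3)** The projection $G\to Q$ has a continuous section [RZ, §2.2].

We also use three standard tools in abelian categories: injective resolutions, universal $\delta$-functors, and the spectral sequence of a first-quadrant double complex [W, Chapter 2, §5.6, §10.4].

## 3. The hearts are categories of towers

The objects of $\mathcal T=\mathcal T(\Lambda)$ are the sequences $X=(X_0\leftarrow X_1\leftarrow\cdots)$ of discrete $\Lambda$-modules, and
$$\operatorname{Hom}_{\mathcal T}(X,Y)=\varprojlim_j\varinjlim_i\operatorname{Hom}_\Lambda(X_i,Y_j).\tag{3}$$
Additive functors on discrete modules, and natural transformations between them, extend to towers levelwise.

A *level map* is a compatible family of maps $X_i\to Y_i$. Any morphism $X\to Y$ becomes a level map after $X$ is replaced by a subsequence, which is an isomorphic tower. Indeed, choose representatives $X_{i(j)}\to Y_j$ inductively, taking $i(j)>i(j-1)$ so large that the square with the previous representative commutes.

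Call a tower *surjective* if its transition maps are surjective. Let $\mathcal S\subset\mathcal T$ be the full additive subcategory of objects isomorphic to surjective towers. Given injective discrete modules $I_0,I_1,\dots$, call
$$\Pi=(I_0\leftarrow I_0\times I_1\leftarrow I_0\times I_1\times I_2\leftarrow\cdots),$$
with the projections as transition maps, a *standard* tower. It is surjective and its levels are injective.

**Lemma 1.**

*(a) $\mathcal T$ is abelian, and kernels and cokernels of level maps are computed levelwise. Exact functors on discrete modules extend to exact functors on towers.*

*(b) Standard towers are injective, and every tower embeds in one. Hence the injective towers are the direct summands of standard towers.*

*(c) $\mathcal S$ is closed under quotients in $\mathcal T$.*

*Proof.* (a) Inverse limits and filtered colimits of abelian groups are left exact. So, by (3), the levelwise kernel and cokernel of a level map have the required universal properties. Its coimage and image agree because they agree at each level. Every morphism is isomorphic to a level map, so $\mathcal T$ is abelian and every short exact sequence is isomorphic to a levelwise exact one. The last assertion follows.

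(b) By (3),
$$\operatorname{Hom}_{\mathcal T}(X,\Pi)=\prod_j\varinjlim_i\operatorname{Hom}_\Lambda(X_i,I_j).$$
This is exact on levelwise exact sequences, so $\Pi$ is injective. Given $X$, embed each $X_j$ in an injective $I_j$. The transition maps give a level monomorphism
$$X_i\to X_0\times\dots\times X_i\subset I_0\times\dots\times I_i.$$

(c) A quotient of a surjective tower $Y$ is the cokernel of a level map into $Y$. The levelwise cokernel is again surjective. ∎

**Lemma 2.** *The functors $X\mapsto\varprojlim X_i$ and $X\mapsto\varinjlim X_i^*$ give equivalences $\mathcal S\simeq PD(\Lambda)$ and $\mathcal S\simeq IP(\Lambda^{op})^{op}$.*

*Proof.* Replacing each level of a tower by the image of the limit makes the tower surjective without changing the limit. So the first functor is essentially surjective. If $X$ is surjective, the projections $\varprojlim X\to X_i$ are onto, and their kernels form a basis of neighbourhoods of $0$. Hence
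$$\operatorname{Hom}(\varprojlim X,Y_j)=\varinjlim_i\operatorname{Hom}(X_i,Y_j)$$
for discrete $Y_j$. Taking the limit over $j$ gives (3), so the functor is fully faithful.

By (F1), duals of surjective towers are exactly the increasing sequences of profinite modules. So the second functor is essentially surjective.

Let $V=\bigcup V_j$ be such a union. Each $V_j$ is a closed subspace, and every compact subset $Z\subset V$ lies in some $V_j$. Otherwise choose $z_j\in Z\setminus V_j$ for all $j$. The set $\{z_j\}$ is infinite and meets each $V_j$ in a finite set. All its subsets are therefore closed in $V$, which contradicts the compactness of $Z$.

It follows that, for surjective towers $X$ and $Y$,
$$\operatorname{Hom}\Big(\bigcup X_i^*,\bigcup Y_j^*\Big)=\varprojlim_i\varinjlim_j\operatorname{Hom}(X_i^*,Y_j^*)=\operatorname{Hom}_{\mathcal T}(Y,X).$$
So the second functor is fully faithful. ∎

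**Proposition 3.** *The categories $\mathcal S$ and $\mathcal T$ have the same injectives, and a complex in $\mathcal S$ is strictly exact if and only if it is exact in $\mathcal T$. The inclusion induces equivalences $\mathcal D^+(\mathcal S)\simeq\mathcal D^+(\mathcal T)$ and $\mathcal{RH}(\mathcal S)\simeq\mathcal T$, under which $RH^n$ becomes ordinary cohomology $H^n$.*

*Proof.* Let $f$ be a morphism of $\mathcal S$. By Lemma 1(c), its cokernel and image in $\mathcal T$ lie in $\mathcal S$. They are therefore also its cokernel and image in $\mathcal S$. Consequently $f$ is a strict monomorphism exactly when it is a monomorphism in $\mathcal T$, and a complex in $\mathcal S$ is strictly exact exactly when it is exact in $\mathcal T$. By Lemma 1(b) and (c), the injectives of $\mathcal S$ are then also the direct summands of standard towers.

Every bounded-below complex in $\mathcal T$ has a quasi-isomorphism to a bounded-below complex of injectives. The latter lies in $\mathcal S$, and every map into it from an exact complex is null-homotopic. As in [W, Theorem 10.4.8], both derived categories are thus equivalent to the homotopy category of bounded-below complexes of injective towers.

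Finally, the arrow in (1) is an epimorphism in $\mathcal T$ with kernel $H^n(B)$. So $RH^n(B)\cong H^n(B)$ naturally in $\mathcal D^+(\mathcal T)$, and the right heart consists of the complexes with cohomology only in degree $0$. These form a category equivalent to $\mathcal T$. ∎

Lemma 2 and Proposition 3 give the equivalences in Theorem B.

## 4. Cohomology is computed levelwise

Let $h^n_K:\mathcal T(R[[G]])\to\mathcal T(R[[Q]])$ be the ordinary right derived functors of $X\mapsto(X_i^K)_i$. The case $K=G$ defines $h_G^n$, with values in $\mathcal T(R)$.

**Lemma 4.** *Under the equivalences above, $H_R^n(K,-)$ and $H^R_n(K,-)$ both become $h_K^n$, while $H_R^n(G,-)$ and $H^R_n(G,-)$ both become $h_G^n$.*

*Proof.* The dual of a projective profinite module, viewed as a constant tower, is standard. So by Proposition 3 we may take $P_\bullet$ in (2) to be a resolution of $R$ by projective profinite modules.

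Let $(F,F')$ be one of the pairs
$$\big((-)^K,\ (-)_K\big),\qquad\big(\operatorname{Hom}_{R[[G]]}(P_r,-),\ -\hat\otimes_{R[[G]]}P_r\big).$$
Let $X$ be a surjective tower that is an injective object of $\mathcal T$. We claim that the tower $FX=(FX_i)_i$ corresponds under Lemma 2 both to $F(\varprojlim X_i)$ and to $F'(\bigcup X_i^*)$, naturally in $X$.

Since $F$ is additive, it takes standard towers to surjective towers. Hence $FX\in\mathcal S$ by Lemma 1(b) and (c). The first half of the claim is now the identity $F(\varprojlim X_i)=\varprojlim FX_i$ of topological modules.

For the second half, let $V=\bigcup Y_j^*$ be an ind-profinite module over $R[[Q]]$ or $R$, as appropriate. A morphism $\bigcup X_i^*\to V$, or a continuous balanced bilinear map $(\bigcup X_i^*)\times P_r\to V$, is a compatible family of such maps indexed by $i$. By compactness, each member lands in some $Y_j^*$. By (F2), these maps therefore form the group
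$$\varprojlim_i\varinjlim_j\operatorname{Hom}\big((FX_i)^*,Y_j^*\big)=\operatorname{Hom}_{\mathcal T}(Y,FX).$$
So the ind-profinite module corresponding to $FX$ has the universal property of $F'(\bigcup X_i^*)$. This proves the claim.

By Proposition 3, both rows of (2) now read
$$H^n\big((I^\bullet)^K\big)\qquad\text{and}\qquad H^n\operatorname{Tot}\operatorname{Hom}_{R[[G]]}(P_\bullet,I^\bullet),$$
where $I^\bullet$ is an injective resolution in $\mathcal T$ and the functors act levelwise. The first expression is $h_K^n$ by definition. For the second, (F1) shows that
$$0\to X^G\to\operatorname{Hom}_{R[[G]]}(P_0,X)\to\operatorname{Hom}_{R[[G]]}(P_1,X)\to\cdots$$
is exact for standard $X$, hence for every injective $X$. So $(I^\bullet)^G\to\operatorname{Tot}\operatorname{Hom}_{R[[G]]}(P_\bullet,I^\bullet)$ is a quasi-isomorphism, and the second expression is $h^n_G$. ∎

For a profinite $G$-space $Z$ and a discrete $R[[G]]$-module $A$, let $C(Z,A)$ be the discrete module of locally constant maps, with action $(gf)(z)=g\,f(g^{-1}z)$. The modules $C(G^{s+1},A)$, $s\geq 0$, form the usual complex, with
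$$(df)(g_0,\dots,g_{s+1})=\sum_k(-1)^kf(g_0,\dots,\widehat{g_k},\dots,g_{s+1}).$$
We apply these constructions to towers levelwise.

**Lemma 5.** *The functors $C(G^{s+1},-)^K$ are exact on towers, and there are natural isomorphisms*
$$h^n_K(M)\cong H^n\big(C(G^{\bullet+1},M)^K\big).$$

*Proof.* Let $\sigma:Q\to G$ be a continuous section. The map $(k,x,\mathbf g)\mapsto k\cdot(\sigma(x),\mathbf g)$ is a homeomorphism $K\times Q\times G^s\to G^{s+1}$. It gives a natural isomorphism of abelian groups
$$C(G^{s+1},A)^K\cong C(Q\times G^s,A).$$
The right side is exact in $A$, because a locally constant map can be lifted value by value. Lemma 1(a) gives the first assertion.

The functors $H^n(C(G^{\bullet+1},-)^K)$ therefore form a $\delta$-functor on towers, equal to $(-)^K$ in degree $0$. By universality, it suffices to show that they vanish on injective towers for $n>0$. By Lemma 1(b), it suffices to check this on an injective discrete module $A$.

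For such $A$, the inclusion of constants $A\to C(G,A)$ has an $R[[G]]$-linear retraction $\mu$. The formula
$$(tf)(g_1,\dots,g_s)=\mu\big(g\mapsto f(g,g_1,\dots,g_s)\big)$$
defines $G$-equivariant maps with $dt+td=1$ on the augmented complex $0\to A\to C(G^{\bullet+1},A)$. So this complex remains exact after taking $K$-invariants. ∎

For discrete $A$, the complex $C(G^{\bullet+1},A)^K$ is the standard one computing $H^n(K,A)$ with its $Q$-action. Lemmas 4 and 5 thus complete the proof of Theorem B.

## 5. Proof of Theorem A

For a tower $M$ of discrete $R[[G]]$-modules, form the first-quadrant double complex
$$D^{rs}=C\big(Q^{r+1},\,C(G^{s+1},M)^K\big)^Q=C\big(Q^{r+1}\times G^{s+1},M\big)^G$$
in the abelian category $\mathcal T(R)$. Its differentials are $d$ in the $Q$-variables and $(-1)^rd$ in the $G$-variables. It is a functor of $M\in\mathcal T(R[[G]])$. Filtering by $r$ gives a natural spectral sequence converging to $H^*(\operatorname{Tot}D)$.

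**The $E_2$-page.** Lemma 5, applied to $Q$ as a normal subgroup of itself, shows that $C(Q^{r+1},-)^Q$ is exact. Applying Lemma 5 first to $K$ and then to $Q$, we get
$$E_1^{rs}=C\big(Q^{r+1},h_K^s(M)\big)^Q,\qquad E_2^{rs}=h_Q^r\big(h_K^s(M)\big).$$

**The abutment.** For each $s$, the augmented row
$$0\to C(G^{s+1},M)^G\to D^{0s}\to D^{1s}\to\cdots$$
is exact, because it has the contracting homotopy
$$(uf)(x_1,\dots,x_r;\,g_0,\dots,g_s)=f(g_0K,x_1,\dots,x_r;\,g_0,\dots,g_s).$$
Hence $C(G^{\bullet+1},M)^G\to\operatorname{Tot}D$ is a quasi-isomorphism. By Lemma 5, $H^n(\operatorname{Tot}D)\cong h_G^n(M)$.

We have obtained a natural first-quadrant spectral sequence
$$E_2^{rs}=h_Q^r\big(h_K^s(M)\big)\Rightarrow h_G^{r+s}(M)$$
in $\mathcal T(R)$. By Lemma 4, the equivalence $\mathcal T\simeq\mathcal{RH}(PD)$ turns it into the first spectral sequence of Theorem A, and the equivalence $\mathcal T^{op}\simeq\mathcal{LH}(IP)$ turns it into the second. Every object of either heart comes from a tower, so the theorem holds for all $M$ and $N$. ∎
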